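# The Teichmüller space of an arbitrary compact surface lamination

Claude

*Autonomous unpublished manuscript*

**Abstract:** Alvarez and Smith, completing work of Deroin, proved that a compact hyperbolic surface lamination has infinite dimensional Teichmüller space unless it is a finite union of closed surfaces. We remove the hypothesis of hyperbolicity: the only further exceptions come from sphere bundles. We show that the Teichmüller space is Hausdorff exactly when every parabolic leaf is a torus of finite holonomy. Finally, we compute the dimension of the metric space obtained by identifying points at Teichmüller distance zero. When this dimension is finite, that space is isometric to a product of classical Teichmüller spaces.

**Classification AMS:** 30F60, 57R30

## 1 - Introduction.

**1.1 - Teichmüller theory of general laminations.** Throughout, $X$ is a compact, metrizable, oriented surface lamination. An object over $X$ is called *smooth* when it is smooth along the leaves and all its leafwise derivatives are continuous over $X$. Let $\mathcal C(X)$ be the set of smooth, positively oriented leafwise complex structures. Let $\mathrm{Diff}_0(X)$ be the group of smooth diffeomorphisms joined to the identity by a continuous isotopy which preserves every leaf. The *Teichmüller space* of $X$ is $\mathcal T(X):=\mathcal C(X)/\mathrm{Diff}_0(X)$.

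Let $\rho(J,J')$ be half the logarithm of the maximal dilatation of the identity map from $(X,J)$ to $(X,J')$. The *Teichmüller pseudo-distance* is
$$d_T(J,J'):=\inf_{f\in \mathrm{Diff}_0(X)}\rho(J,f^*J').$$
Identifying points at distance zero gives a metric space $\mathcal T_{\rm sep}(X)$, which we call the *separated Teichmüller space*.

A leaf is *elliptic*, *parabolic* or *hyperbolic* according as its universal cover is the sphere, the plane or the disk $\mathbb D$. By compactness, this does not depend on $J$. We write $X_e$, $X_p$ and $X_h$ for the unions of the leaves of each type. Different types can coexist, even in a minimal lamination (see [13]).

**1.2 - Previous results.** When all leaves are hyperbolic, Candel [8] proves that the Poincaré metric is smooth over $X$, and Sullivan [22], [23] proves that the Teichmüller space is a complex Banach manifold. Particular cases are computed in [2] and [21]. Deroin [10] proves that this manifold is infinite dimensional when some leaf is simply connected. The general hyperbolic case is

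**Theorem 1.1, Alvarez & Smith [3].** *If all leaves of $X$ are hyperbolic, and $X$ is not a finite union of closed surfaces, then $\mathcal T(X)$ is infinite dimensional.*

Both proofs rest on Candel's theorem, whose parabolic analogue is false (see [12], [13] and [14]). The results known to us for parabolic leaves concern particular foliations and structures which are also transversally smooth. Ghys [12] and Glutsyuk [14] uniformize such structures on linear foliations of tori. Meersseman & Verjovsky [19] find a coarse moduli space of complex dimension one for a Reeb foliation of $S^3$.

**1.3 - Main results.** Call $X$ *trivial* when it is the disjoint union of finitely many closed surfaces and a compact, possibly empty, lamination by spheres. Our first result makes no assumption on the types of the leaves.

**Theorem 1.2.** *If $X$ is non-trivial, then $\mathcal T(X)$ is infinite dimensional at every point: for all $J\in\mathcal C(X)$ and all $m$, there is a smooth family $(J_t)_{t\in[0,1]^m}$ of pairwise inequivalent structures with $J_0=J$. If $X$ is trivial, then $\mathcal T(X)$ is the product of the Teichmüller spaces of its finitely many non-spherical leaves. In particular, $\mathcal T(X)$ is a point if and only if every leaf is a sphere.*

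Call $X$ *tame* when every parabolic leaf is a torus with finite holonomy group, and *wild* otherwise.

**Theorem 1.3.** *If $X$ is tame, then $d_T$ is a distance on $\mathcal T(X)$. If $X$ is wild, then the families of Theorem 1.2 can be chosen inside the $C^\infty$ closure of the orbit of $J$. Thus $\mathcal T(X)$ is Hausdorff, for the quotient of either the $C^0$ or the $C^\infty$ topology, if and only if $X$ is tame.*

It remains to ask how many deformations survive in $\mathcal T_{\rm sep}(X)$. There are two sources of invariants. First, every hyperbolic leaf $\Sigma$ gives a restriction map $\Phi_\Sigma$ to its own Teichmüller space $\mathcal T_\Sigma$. Second, consider quadratic differentials $q$ of finite mass which are locally of the form $\phi_t(z)\,dz^2\,d\nu(t)$, with $\phi_t$ holomorphic and $\nu$ a measure on the transversal. When $|q|$ is ergodic and carried by $X_p$, we call its measure class a *flat class*. For example, every torus leaf gives one. We show that the set $\mathcal E(X)$ of flat classes does not depend on $J$, and that every $e\in\mathcal E(X)$ has a modulus
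$$\Phi_e:\mathcal T(X)\to\mathcal T_e:=\mathbb D .$$
Here $\mathbb D$ carries the metric $|d\tau|/(1-|\tau|^2)$, which makes it the Teichmüller space of the torus.

Let $I$ consist of the flat classes and the hyperbolic leaves of finite Poincaré area. Write $d_i$ for the distance of $\mathcal T_i$, and set
$$N(X):=\#\mathcal E(X)+\sum_{\Sigma\ \text{hyperbolic}}\dim_{\mathbb C}\mathcal T_\Sigma\ \in\ \mathbb N\cup\{\infty\}.$$

**Theorem 1.4.**

*(1) For every finite $F\subseteq I$, the map $(\Phi_i)_{i\in F}:\mathcal T(X)\to\prod_{i\in F}\mathcal T_i$ is surjective.*

*(2) If no hyperbolic leaf has infinite Poincaré area, then, with $\sup\emptyset=0$,*
$$d_T(J,J')=\sup_{i\in I}d_i\big(\Phi_i(J),\Phi_i(J')\big).\tag{1}$$

*(3) For every $X$, the topological dimension of $\mathcal T_{\rm sep}(X)$ is $2N(X)$. When this is finite, $\mathcal T_{\rm sep}(X)$ is isometric to $\prod_{i\in I}\mathcal T_i$ with the supremum distance.*

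For instance, a locally free action of $\mathbb R^2$ with exactly $k$ ergodic invariant probability measures has $\mathcal T_{\rm sep}=\mathbb D^k$. For the horospherical foliation of the unit tangent bundle of a closed hyperbolic $3$-manifold, $\mathcal T_{\rm sep}$ is a point, although $\mathcal T$ is infinite dimensional (see Section 5.3).

**1.4 - Stretchings and homogenization.** The leaves of a wild lamination contain arbitrarily long conformal cylinders. Stretching such a cylinder slightly changes the complex structure very little, but moves points very far. We compose infinitely many stretchings, following the approximation by conjugation method of Anosov & Katok [4]. To extend a stretching from one leaf to $X$ in the presence of holonomy, we combine the extension procedure of [3] with the averaging used to construct quasicentral approximate units (c.f. [5]).

Theorem 1.4 is proven by duality, using the measured quadratic differentials introduced by Sullivan [22]. The main step is Theorem 4.3, which says that they are parallel along parabolic leaves. The modulus of a flat class is then constructed by the corrector method of stochastic homogenization (see [17] and [20], and c.f. [6] and [15] for the Beltrami equation). In our setting there need be neither an action of $\mathbb R^2$ nor an invariant transverse measure. Formula (1) follows by adapting the classical arguments of Hamilton-Krushkal and Reich-Strebel. The disk factors are analogous to those which McMullen & Sullivan [18] associate to invariant line fields of rational maps. Theorem 1.1 is not used.

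## 2 - Analytic preliminaries.

**2.1 - Charts and isotopies.** Fix $J\in\mathcal C(X)$ and a smooth conformal metric $g$. We freely use the smooth dependence of solutions of the Beltrami equation on their coefficients (see [1] and [8]). In particular, $X$ is covered by smooth laminated charts $\mathbb D\times T$ whose first coordinate is holomorphic. A *chart* will mean one of these which is relatively compact in a larger one. Fix a finite atlas and $r_0>0$ such that every point is the centre of a coordinate disk of radius $r_0$ in one of its plaques.

Recall Koebe's theorems. If $w$ is univalent on the disk of radius $r$ about $p$, then its image contains the disk of radius $r|w'(p)|/4$ about $w(p)$, and
$$|w^{(k)}(p)|\le C_{k,r}|w'(p)|.\tag{2}$$

Let $B(J)$ be the Banach space of continuous Beltrami differentials over $(X,J)$. Every element of $\mathcal C(X)$ is $J_\mu$ for a unique smooth $\mu$ in its open unit ball, and $\rho(J_\mu,J_{\mu'})$ is the supremum over $X$ of the distance in $\mathbb D$ from $\mu$ to $\mu'$. The velocity of a path through $J$ is an element of $B(J)$. For the pull-backs of $J$ by the flow of a vector field $v$, this velocity is $\bar\partial v$.

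**Lemma 2.1.** *For every $f\in\mathrm{Diff}_0(X)$ there exists $D>0$ such that, on the universal cover of every leaf, $f$ has a lift $\tilde f$ which commutes with the deck group and moves points by at most $D$.*

**Proof:** A leaf meets a chart in countably many plaques. A connected subset of a chart which lies in one leaf therefore lies in one plaque. Hence the isotopy is continuous for the manifold topology of each leaf, and can be lifted. By compactness, there exists $n$ such that every track of the isotopy spends each interval $[j/n,(j+1)/n]$ in one chart of the atlas, and so in one plaque. $\square$

An *affine coordinate* of a parabolic leaf is a biholomorphism from its universal cover onto $\mathbb C$.

**Lemma 2.2.** *The sets $X_e$, $X_p$ and $X_h$ are Borel, and so is the Poincaré metric over $X_h$. For non-zero $\xi$ tangent to a parabolic leaf $\Sigma$, the holomorphic covering $u:\mathbb C\to\Sigma$ with $u'(0)=\xi$ is a Borel function of $\xi$.*

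**Proof:** Let $S$ be $\mathbb C$ or $\mathbb D$. The holomorphic maps from $S$ into leaves form a closed subset of the Polish space $C(S,X)$. Such a map $u$ covers its leaf if and only if it is an immersion and $u^*g$ is complete, which is a Borel condition. The continuous map $u\mapsto u'(0)$ is injective on coverings. By the Lusin-Souslin theorem (see [16]), its image and its inverse are Borel. For $S=\mathbb C$ this image consists of the non-zero vectors over $X_p$. For $S=\mathbb D$ it is the unit circle bundle of the Poincaré metric. $\square$

Sums of Borel functions over the countably many plaques of a leaf, or over their lifts, are likewise Borel, by the Lusin-Novikov theorem.

**2.2 - Teichmüller spaces of leaves.** Let $\Sigma$ be a hyperbolic Riemann surface. Let $\mathcal T_\Sigma$ be its quasiconformal Teichmüller space, relative to the ideal boundary, and let $Q(\Sigma)$ be its space of integrable holomorphic quadratic differentials. We use the following classical facts (see [11]).

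**(T1)** The projection $\mu\mapsto[\mu]$ from the unit ball of measurable Beltrami differentials onto $\mathcal T_\Sigma$ is a holomorphic submersion. Its derivative at $0$ sends $\mu$ to a vector of Teichmüller norm $\sup\{|\int\mu\phi|:\phi\in Q(\Sigma),\ \|\phi\|_1\le1\}$.

**(T2)** The Bers embedding centred at $[0]$ realises $\mathcal T_\Sigma$ as a domain lying between two balls of universal radii. By the Ahlfors-Weill section, over a smaller universal ball, the Teichmüller norm is at most a universal multiple of the ambient norm.

**(T3)** The spaces $Q(\Sigma)$ and $\mathcal T_\Sigma$ are finite dimensional if and only if $\Sigma$ has finite Poincaré area. In this case, $[\mu_n]\to[\mu]$ whenever $\mu_n\to\mu$ almost everywhere and $\sup\|\mu_n\|_\infty<1$.

**(T4)** (Reich-Strebel) For $\phi\in Q(\Sigma)$ of norm $1$,
$$e^{-2d_\Sigma([0],[\mu])}\le\int_\Sigma\frac{\big|1-\mu\phi/|\phi|\big|^2}{1-|\mu|^2}\,|\phi|.$$

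**Lemma 2.3.** *For every hyperbolic leaf $\Sigma$, restriction defines a $1$-Lipschitz map $\Phi_\Sigma:\mathcal T(X)\to\mathcal T_\Sigma$.*

**Proof:** By the Schwarz lemma in coordinate disks, the Poincaré metric of $\Sigma$ is at most a constant multiple of $g$. The lift $\tilde f$ of Lemma 2.1 thus extends by the identity to the circle at infinity. This proves invariance, and the Lipschitz bound is then immediate. $\square$

Sullivan's laminated Bers map is defined leaf by leaf, so that its injectivity takes the following form.

**Theorem 2.4, Sullivan [23].** *If all leaves of $X$ are hyperbolic, and $\Phi_\Sigma(J)=\Phi_\Sigma(J')$ for every leaf $\Sigma$, then $J$ and $J'$ are equivalent.*

**2.3 - Extending flows.** For a smooth family $(\sigma_s)_{s\in[0,1]}$ of tensor fields, over $X$ or over a leaf, set
$$\|\sigma_s\|_k:=\max_{i+j\le k}\ \sup_{s,x}|\partial_s^i\nabla^j\sigma_s(x)|_g.$$

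**Lemma 2.5.** *Let $v$ be a smooth, compactly supported vector field on a leaf $\Sigma$, with flow $\psi_s$, and let $Y\subseteq\Sigma$ be compact in the topology of the leaf. For all $k$ and all $\delta>0$, there is a smooth vector field over $X$, equal to $v$ over $Y$, whose flow $h_s$ satisfies*
$$\|h_s^*J-J\|_j\le\|\psi_s^*J-J\|_j+\delta\qquad(0\le j\le k).$$

**Proof:** Let $K$ be the support of $v$, and enlarge $Y$ to a compact neighbourhood of $K$ in $\Sigma$. A smooth tensor field $\sigma$ supported in $Y$ can be extended as follows (c.f. Lemmas 4.6 and 4.9 of [3]). Cover $Y$ by finitely many charts, each meeting $Y$ in a single plaque, and decompose $\sigma$ by a partition of unity on these plaques. Extend each piece so as to be independent of the transverse variable, and multiply it by a continuous transverse cut-off function. The sum equals $\sigma$ over $Y$, and its support meets $Y$ only in the support of $\sigma$. By shrinking the cut-offs, its support can be placed in any neighbourhood of $Y$, with bounds on the derivatives that do not depend on this neighbourhood.

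Let $V$ be one such extension of $v$, with flow $\phi_s$ and support $S$, so that $S\cap Y=K$. Extend likewise a bump function equal to $1$ near $K$, and compose with a fixed smooth function $\mathbb R\to[0,1]$ fixing $0$ and $1$. This gives functions $\beta_j:X\to[0,1]$, bounded in every $C^l$ norm and equal to $1$ on a neighbourhood of $K$ in $\Sigma$, such that $S\cap\mathrm{Supp}(\beta_j)$ shrinks to $K$.

The derivatives of each $\beta_i$ vanish over $K$. Passing to a subsequence, we may thus suppose that, for $i<j$, the derivatives of $\beta_i$ of orders $1,\dots,i$ are at most $2^{-i}$ over $S\cap\mathrm{Supp}(\beta_j)$. Set
$$\chi_n:=\frac1n\sum_{j=n+1}^{2n}\beta_j.$$
Given $x\in S$, consider the last term of this sum whose support contains $x$. Its derivatives at $x$ are bounded, and those of the earlier terms are summable. Every derivative of $\chi_n$ of positive order is therefore $O(1/n)$ over $S$.

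The field $\chi_nV$ equals $v$ over $Y$. Its flow is $h_s(x)=\phi_{\theta(s,x)}(x)$, where
$$\partial_s\theta=\chi_n(\phi_\theta(x)),\qquad\theta(0,x)=0.$$
Since $S$ is invariant under $\phi$, differentiating this equation shows that, over $[0,1]\times S$, every derivative of $\theta$ of positive order other than $\partial_s\theta$ is $O(1/n)$. At $(s_0,x_0)\in[0,1]\times S$, the $k$-jet of $h_s^*J-J$ thus differs by $O(1/n)$ from that of $\phi_{a+b(s-s_0)}^*J-J$, for some constants $a,b\in[0,1]$. Moreover, $h_s^*J-J$ vanishes outside $S\cap\mathrm{Supp}(\chi_n)$. This set shrinks to $K$, and $\phi_s=\psi_s$ near $K$ in $\Sigma$. The result follows for large $n$ by continuity of jets. $\square$

## 3 - Stretchings and the Hausdorff property.

**3.1 - Long cylinders.** Denote $Z_M:=\{x+iy\in\mathbb C/2\pi i\mathbb Z:|x|<M\}$.

**Lemma 3.1.** *If $X$ is wild, then there exists $C>0$ such that, for every $M$, some leaf contains a relatively compact open set $Z$ with a biholomorphism $\zeta:Z\to Z_M$ satisfying $|d\zeta|_g\le C$.*

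**Proof:** Consider first a covering $S$ of a leaf which admits a biholomorphism $w$ onto $\mathbb C$ or $\mathbb C^*$. About every point outside some compact subset of $S$, the function $w$ is univalent and non-zero on a lifted coordinate disk of radius $r_0$. By Koebe's theorem, $|d\log w|_g\le C'$ at such points. For large $R$, the annulus $\{R<|w|<Re^{2M}\}$ is then a cylinder of the required type in $S$. This settles the case where some parabolic leaf is non-compact.

Otherwise there is a torus leaf $\Sigma=\mathbb C/\Lambda$ of infinite holonomy, and some $\lambda_0\in\Lambda$ has holonomy of infinite order. Let $\pi$ be a smooth retraction of a neighbourhood of $\Sigma$ onto $\Sigma$ (Lemma 4.7 of [3]). Close to $\Sigma$, it is a local diffeomorphism along leaves, and its fibres are transversals. For $p\in\pi^{-1}(0)$ close enough to $0$, the projection $\mathbb C\to\Sigma$ lifts through $\pi$, over any given disk about $0$, to a map into a leaf sending $0$ to $p$. We may therefore choose such lifts $u_n$, defined on disks of radii greater than $n!|\lambda_0|$ and converging smoothly on compact sets to the projection, with
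$$u_n(n!\lambda_0)\neq u_n(0).$$

If $u_n(a)=u_n(b)$, then $\lambda:=b-a$ lies in $\Lambda$. By uniqueness of lifts, $u_n(\cdot+\lambda)=u_n$ on the convex set where both sides are defined, and we call $\lambda$ a period of $u_n$. After passing to a subsequence, every $\lambda\in\Lambda$ is a period either for all large $n$ or for no large $n$. The elements of the first kind form a subgroup $\Lambda'$ containing no non-zero multiple of $\lambda_0$. Hence $S:=\mathbb C/\Lambda'$ is a plane or a cylinder, and $u_n$ embeds any given relatively compact open subset of $S$ in a leaf when $n$ is large.

By the first paragraph, $S$ contains a copy of $Z_{M+2}$ whose coordinate has derivative at most $C'$. Over it, $u_n^*J\to J$ and $u_n^*g\to g$ smoothly. Cut off the Beltrami coefficient of $u_n^*J$ outside $Z_{M+1}$ and solve the Beltrami equation. This gives diffeomorphisms $w_n$ of $\mathbb C/2\pi i\mathbb Z$, converging to the identity in $C^1_{\rm loc}$, which are $u_n^*J$-holomorphic over $Z_{M+1}$. For large $n$, the restriction of $w_n\circ u_n^{-1}$ to the preimage of $Z_M$ has derivative at most $2C'$. $\square$

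**Lemma 3.2.** *If $X$ is wild, then there are constants $C_0,C_1,\dots$ with the following property. Let $\epsilon\in\,]0,1/2]$, $M\ge1$ and $k\in\mathbb N$, and let $Z\cong Z_{4M}$ be given by Lemma 3.1. There is a smooth flow $h_s$ along the leaves of $X$ such that $\|h_s^*J-J\|_j\le C_j\epsilon$ for $j\le k$ and, in $Z$,*
$$h_s(x,y)=(e^{\epsilon s}x,y)\qquad(|x|\le M,\ 0\le s\le1).\tag{3}$$

**Proof:** Fix a smooth function $\beta$ supported in $[-3,3]$ and equal to $1$ on $[-2,2]$. Let $\kappa_s$ be the flow of $\xi\beta(\xi)\partial_\xi$ on $\mathbb R$. The field $v:=\epsilon x\beta(x/M)\partial_x$ has flow $(x,y)\mapsto(M\kappa_{\epsilon s}(x/M),y)$, which satisfies (3). In a chart of the atlas, its Beltrami coefficient is
$$b(\epsilon s,x/M)\,\overline{\zeta'}/\zeta',\qquad\text{where}\quad b(s,\xi):=\frac{\kappa_s'(\xi)-1}{\kappa_s'(\xi)+1}.$$
Here $b$ is a fixed smooth function which vanishes at $s=0$. The support of $v$ lies at distance at least $1/C$ from the complement of $Z$. About each of its points, $\zeta$ is thus univalent on a coordinate disk of uniform radius. By (2) and the bound on $d\zeta$, all derivatives of $x$ and of $\overline{\zeta'}/\zeta'$ are bounded there independently of $M$. This proves the estimates on the leaf. Now apply Lemma 2.5 with $Y=\overline Z$ and $\delta=\epsilon$. $\square$

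**3.2 - Wild laminations.**

**Theorem 3.3.** *If $X$ is wild then, for every $m$, there is a smooth family $(J_t)_{t\in[0,1]^m}$ of pairwise inequivalent structures, with $J_0=J$, contained in the $C^\infty$ closure of the orbit of $J$.*

**Proof:** Let $i(n)$ take every value in $\{1,\dots,m\}$ infinitely often. We choose inductively flows $h_{n,s}$ by Lemma 3.2, with parameters $\epsilon_n$, $M_n$ and $k=n$, and we set
$$H_{0,t}:=\mathrm{Id},\qquad H_{n,t}:=h_{n,t_{i(n)}}\circ H_{n-1,t},\qquad J_{n,t}:=H_{n,t}^*J.$$
Suppose that $H_{n-1,t}$ has been constructed. Let $R_{n-1}$ bound, for all $t$, the leafwise distance by which it moves points. We have
$$J_{n,t}-J_{n-1,t}=H_{n-1,t}^*\big(h_{n,t_{i(n)}}^*J-J\big).$$
The constants of Lemma 3.2 do not depend on $M$. Starting from $\epsilon_0:=1$, we may therefore choose $\epsilon_n\le\epsilon_{n-1}/2n$ so that this difference has $C^n$ norm at most $2^{-n}$ over $[0,1]^m\times X$, whatever the value of $M_n$. We then set
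$$M_n:=n(n+R_{n-1})/\epsilon_n.$$
The families $J_{n,t}$ converge smoothly to a family $J_t$ with $J_0=J$. Since $\rho(J_{j,t},J_{j-1,t})=O(\epsilon_j)$,
$$\rho(J_t,J_{n,t})=O(\epsilon_n/n).\tag{4}$$

Suppose now that $f^*J_{t'}=J_t$ for some $f\in\mathrm{Diff}_0(X)$, and let $D$ be as in Lemma 2.1. Fix $i$, put $s:=t_i$ and $s':=t'_i$, and consider large $n$ with $i(n)=i$. The map
$$F:=H_{n-1,t'}\circ f\circ H_{n-1,t}^{-1}$$
moves points by at most $D+2R_{n-1}$. By (4), its dilatation from $h_{n,s}^*J$ to $h_{n,s'}^*J$ is at most $K_n=e^{O(\epsilon_n/n)}$. Set $r:=C(D+2R_{n-1})+1$, with $C$ as in Lemma 3.1, so that $r/M_n=O(\epsilon_n/n)$.

On the leaf containing the $n$'th cylinder, let $u$ be the function equal to $1$ on $\{|x|\le r\}$, equal to $0$ outside $\{|x|<M_n-r\}$, and affine in $|x|$ in between. By (3), its Dirichlet energy for $h_{n,s'}^*J$ is $4\pi e^{-\epsilon_ns'}/(M_n-2r)$.

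Since $|dx|_g\le C$, the function $u\circ F$ equals $1$ on $\{x=0\}$ and $0$ on $\{|x|=M_n\}$. By (3) and the Cauchy-Schwarz inequality, its energy for $h_{n,s}^*J$ is at least $4\pi e^{-\epsilon_ns}/M_n$. Composition with $F$ multiplies energy by at most $K_n$, so that
$$e^{\epsilon_n(s'-s)}\le K_n\frac{M_n}{M_n-2r}=e^{O(\epsilon_n/n)}.$$
Letting $n$ tend to infinity gives $t_i'\le t_i$. By symmetry, $t=t'$. $\square$

**3.3 - Tame laminations.** Recall Reeb's stability theorem (see [9]). A compact leaf $\Sigma$ with finite holonomy group $G$ has arbitrarily small saturated neighbourhoods of the form $(\hat\Sigma\times T)/G$, where $\hat\Sigma$ is its holonomy cover.

**Lemma 3.4.** *If $X$ is tame, then $X_e$, $X_p$ and $X_h$ are open and closed.*

**Proof:** By Reeb stability, $X_e$ and $X_p$ are open. Suppose that $x_n\in X_e\cup X_p$ converges to $x\in X_h$. The leaf of each $x_n$ receives a non-constant holomorphic map from $\mathbb C$. By Brody's reparametrisation lemma [7] and the Arzelà-Ascoli theorem, these leaves accumulate on a leaf $\Sigma$ which also receives such a map. This leaf is compact with finite holonomy, so it has a saturated neighbourhood whose closure avoids $x$. That neighbourhood contains infinitely many $x_n$, which is absurd. Hence $X_h$ is open too. $\square$

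**Theorem 3.5.** *If $X$ is tame and $d_T(J,J')=0$, then $J$ and $J'$ are equivalent. If all leaves are spheres, then any two structures are equivalent.*

**Proof:** Write $J'=J_\mu$. By Lemma 3.4, we may treat the three types of leaf separately. The hyperbolic case follows from Lemma 2.3 and Theorem 2.4.

Suppose that all leaves are spheres. Then $X$ is a sphere bundle over a compact metrizable space $W$. The biholomorphisms $(\Sigma_b,J_{s\mu})\to(\Sigma_b,J)$ form a principal $\mathrm{PSL}(2,\mathbb C)$-bundle over the set of pairs $(b,s)\in W\times[0,1]$, local sections being obtained by normalising at three points. The identity is a section over $W\times\{0\}$. It extends over $W\times[0,1]$ by homotopy lifting, and this is the required isotopy.

Suppose finally that all leaves are tori. Write a leaf of $(X,J)$ as $\mathbb C/\Lambda$, and let $w_s:\mathbb C\to\mathbb C$ be quasiconformal with coefficient $s\mu$. There is a real linear map $A_s$ such that $w_s(z+\lambda)=w_s(z)+A_s\lambda$ for all $\lambda\in\Lambda$. Set $f_s:=A_s^{-1}w_s+c_s$, where the constant $c_s$ makes the periodic function $f_s(z)-z$ have mean zero. The induced diffeomorphism of the leaf does not depend on the choices made, and the construction commutes with finite coverings. The local models $\hat\Sigma\times T$ thus show that $(f_s)$ is a smooth isotopy of $X$ starting at the identity. Since $d_T(J,J')=0$, the two structures give each marked torus the same modulus. Hence $A_1$ is complex linear, and $f_1^*J=J'$. $\square$

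Theorem 1.3 follows from Theorems 3.3 and 3.5.

## 4 - Measured quadratic differentials.

**4.1 - Ergodic differentials.** Let $A(J)\subseteq B(J)^*$ be the annihilator of all $\bar\partial v$, with $v$ a smooth vector field. Its elements are the *measured quadratic differentials*. By the Hahn-Banach theorem,
$$\|\mu\|_T:=\inf_v\|\mu-\bar\partial v\|_\infty=\sup\{|q(\mu)|:q\in A(J),\ \|q\|\le1\}.\tag{5}$$
Every $q\in B(J)^*$ is a measure with values in a hermitian line bundle, and we write $|q|$ for its total variation. Let $dA$ denote Lebesgue measure on $\mathbb C$.

**Lemma 4.1.** *If $q\in A(J)$ then, in every chart, there are a measure $\nu$ on $T$ and holomorphic functions $\phi_t$ such that, for $\mu$ supported in this chart,*
$$q(\mu)=\int_T\int_{\mathbb D}\mu(z,t)\phi_t(z)\,dA(z)\,d\nu(t).\tag{6}$$
*Conversely, if $q\in B(J)^*$ has this form in the charts of some atlas, then $q\in A(J)$. Moreover, $q(\bar\partial v)=0$ for every Borel vector field $v$ which is $C^1$ on almost every plaque and satisfies $|v|_g,|\bar\partial v|\in L^1(|q|)$.*

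**Proof:** Disintegrate $q$ over the projection $\nu$ of $|q|$ to $T$. Test against the fields $a(z)b(t)\partial_z$, with $a$ in a countable dense set of test functions. This shows that almost every conditional measure is annihilated by $\bar\partial$, and Weyl's lemma gives (6). The other assertions follow from a smooth partition of unity and Stokes' theorem on each plaque. $\square$

In particular, $Q(\Sigma)$ embeds isometrically in $A(J)$ for every leaf $\Sigma$. For the measure $\nu$ used in the proof, almost every $\phi_t$ is non-zero, so that $|q|$ is equivalent to $dA\times\nu$.

Call a Borel function *plaquewise constant* when, in every chart, it agrees $|q|$-almost everywhere with a function of $t$. Call $q\neq0$ *ergodic* when every such function is almost everywhere constant. This depends only on the measure class of $|q|$.

**Lemma 4.2.**

*(1) The supremum in (5) may be taken over ergodic $q$ of norm $1$.*

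*(2) If $q$ and $q'$ are ergodic, then $|q|$ and $|q'|$ are equivalent or mutually singular.*

*(3) If all hyperbolic leaves have finite area, then every ergodic $q$ either is carried by $X_p$ or lies in $Q(\Sigma)$ for some hyperbolic leaf $\Sigma$.*

**Proof:** If $1_E$ is plaquewise constant, then $1_Eq$ and $q-1_Eq$ lie in $A(J)$, and their norms add up to $\|q\|$. The non-zero extreme points of the weak-$*$ compact unit ball of $A(J)$ are therefore ergodic, and Item (1) follows from the Krein-Milman theorem.

In each chart, $|q|$ and $|q'|$ are equivalent to $dA\times\nu$ and $dA\times\nu'$. The singular part of either with respect to the other is thus cut out by a plaquewise constant indicator function. This proves Item (2).

An ergodic $q$ is carried by one of $X_e$, $X_p$ and $X_h$. Let $\omega_\Sigma$ be the $g$-area measure of $\Sigma$ if this leaf is a sphere, and its Poincaré area measure if it is hyperbolic. These are finite, pairwise distinct measures on $X$. For $f$ in a countable dense subset of $C(X)$, the integral $\int f\,d\omega_\Sigma$ defines a Borel function on $X_e\cup X_h$ which is constant on leaves. If $q$ is not carried by $X_p$, it is therefore carried by a single leaf. It is an integrable holomorphic quadratic differential on that leaf, which consequently is not a sphere. $\square$

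**4.2 - Flatness along parabolic leaves.**

**Theorem 4.3.** *Let $q\in A(J)$ be given in a chart by (6). For $\nu$-almost every $t$ whose plaque lies in a parabolic leaf, $\phi_t\,dz^2$ is a constant multiple of $dw^2$, where $w$ is an affine coordinate of that leaf.*

**Proof:** It suffices to show, for each $z_0$ in a countable dense set, that the derivative of $\phi_t\,dz^2/dw^2$ vanishes at $z_0$ for almost every such $t$. Passing to a smaller chart, we take $z_0=0$.

Identify the universal cover of a parabolic leaf with $\mathbb C$ by means of $w$. Let $P$ be the preimage of $\{0\}\times T$, which is closed and discrete. For $p\in P$, let $t_p$ be the corresponding point of $T$, and set
$$a_p:=\frac14\frac{dw}{dz}(p),\qquad s_p:=|a_p|,\qquad w_p:=\frac{w-p}{a_p}.$$
By Koebe's theorem, the disk $D_p:=\{|w-p|<s_p\}$ lies in the lifted plaque through $p$. These disks are therefore disjoint. For $t=t_p$, write $\phi_t\,dz^2=\psi_t(w_p)\,dw_p^2$. We must show that $\psi_t'(0)=0$ almost everywhere.

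Write $g=\ell^{-2}|dw|^2$ and, for $n\geq1$, set
$$r(w):=\inf_{w'\in\mathbb C}\big(n\ell(w')+|w-w'|/4\big).$$
This function is positive, $\frac14$-Lipschitz and at most $n\ell$, and it increases to infinity with $n$. The ratio $R_n(t_p):=r(p)/s_p$ depends neither on the affine coordinate nor on the lift, and is a Borel function of $t_p$.

Let $\eta$ be a smooth radial function of integral $1$, compactly supported in $\mathbb D$. For $R\ge1$, set $\eta_R:=R^{-2}\eta(\cdot/R)$ and
$$k_R:=\partial\Big((\eta-\eta_R)*\frac1{\pi w}\Big).$$
The smooth function $\eta*\frac1{\pi w}$ equals $\frac1{\pi w}$ outside the support disk of $\eta$. Hence $k_R$ is supported in $\{|w|<R\}$ and
$$|k_R(w)|\le C\max(1,|w|)^{-2},\qquad\bar\partial k_R=\partial\eta-\partial\eta_R,\qquad|\partial\eta_R|\le CR^{-3}.\tag{7}$$
Throughout this proof, $C$ denotes constants depending only on $\eta$.

Fix $\epsilon\in\,]0,1[$. Let $c$ be a Borel function on $T$, with $|c|\le1$, which vanishes unless $R_n\ge1/\epsilon$. Set
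$$v:=\sum_{p\in P}c(t_p)\,k_{R_n(t_p)}(w_p)\,\frac{\partial}{\partial w_p}.$$
If $p$ contributes at $w$, then $|w-p|<r(p)$ and $s_p\le\epsilon r(p)$. It follows that $\frac45r(w)\le r(p)\le\frac43r(w)$, and that $D_p$ lies in the disk $\Delta$ of radius $3r(w)$ about $w$. In particular, the sum is locally finite. It does not depend on the affine coordinate, and so defines a Borel vector field over $X_p$, smooth along leaves. We extend it by zero over the rest of $X$.

For $w'\in D_p$ we have $|w-w'|\le2\max(s_p,|w-p|)$. Summing over the contributing points, the euclidean norm of $v(w)$ is therefore at most
$$C\sum_p\frac{s_p^2}{\max(s_p,|w-p|)}\le C\int_\Delta\frac{dA(w')}{|w-w'|}\le Cr(w)\le Cn\ell(w).$$
Thus $|v|_g$ is bounded. By (7), $\bar\partial v=\mu_1-\mu_2$, where
$$\mu_1=\sum_pc(t_p)\,\partial\eta(w_p)\frac{d\bar w_p}{dw_p}$$
is bounded and supported in the chart, and
$$|\mu_2(w)|\le C\sum_p\frac{s_p^3}{r(p)^3}\le\frac{C\epsilon}{r(w)^2}\sum_ps_p^2\le C\epsilon.$$
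By Lemma 4.1, $q(\mu_1)=q(\mu_2)$. Integration by parts and the mean value property give $q(\mu_1)=-\int c(t)\psi_t'(0)\,d\nu$. Choosing $c$ suitably, we obtain
$$\int_{\{R_n\ge1/\epsilon\}}|\psi_t'(0)|\,d\nu\le C\epsilon\|q\|.$$
Let first $n$ tend to infinity, and then $\epsilon$ tend to zero. $\square$

**4.3 - The modulus of a flat class.** Fix an ergodic $q\in A(J)$ of norm $1$ carried by $X_p$. Set $\omega:=|q|$ and $\langle a\rangle:=\int a\,d\omega$. By Theorem 4.3, almost every plaque has an affine coordinate $z$ in which $q=dz^2\,d\nu$ and $\omega=dA(z)\,d\nu$. In this subsection, $z$ always denotes such a coordinate.

Changes of chart act by $z\mapsto cz+b$ with $c$ real. A real linear endomorphism $(a\,dz+h\,d\bar z)\otimes\partial_z$ of $TX$ is thus described by a pair $(a,h)$ of functions on $(X,\omega)$. In particular, Beltrami differentials become functions, and $q(\mu)=\langle\mu\rangle$. A vector field $v\,\partial_z$ has a well-defined conjugate $\bar v\,\partial_z$ and a well-defined derivative $\nabla v:=(v_z,v_{\bar z})$. By (2), $\nabla v$ is bounded when the field is smooth over $X$. Lemma 4.1, applied to the field and its conjugate, gives
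$$\langle v_z\rangle=\langle v_{\bar z}\rangle=0\tag{8}$$
whenever the field is $C^1$ on almost every plaque and both its $g$-norm and $|\nabla v|$ are integrable.

Call $(a,h)\in L^2(\omega)^2$ *closed* when $a_{\bar z}=h_z$ in the distributional sense on almost every plaque. As in Lemma 4.1, this is equivalent to
$$\langle a\,v_{\bar z}-h\,v_z\rangle=0\quad\text{for every smooth vector field over }X.\tag{9}$$

**Lemma 4.4.**

*(1) Every $F\in L^1(\omega)$ which is holomorphic on almost every plaque is constant. In particular, $q$ is determined up to a scalar by the class of $\omega$.*

*(2) There is an operator $S$ on $L^2(\omega)$, of norm at most $1$ and with values of mean zero, such that $(a,h)$ is closed if and only if $a=\langle a\rangle+Sh$.*

*(3) Any two closed pairs satisfy*
$$\langle ah'-a'h\rangle=\langle a\rangle\langle h'\rangle-\langle a'\rangle\langle h\rangle.\tag{10}$$

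**Proof:** By Lemma 4.1, $Fq\in A(J)$. By Theorem 4.3, $F$ is plaquewise constant, and Item (1) follows by ergodicity.

Applying (9) to the closed pair $\nabla\bar v$ gives $\|v_z\|_2=\|v_{\bar z}\|_2$ for every smooth field. A function orthogonal to every $v_{\bar z}$ has plaquewise holomorphic conjugate, and so is constant. By (8), the map $v_{\bar z}\mapsto v_z$ therefore extends to an isometry $S$ of the space of functions of mean zero into itself. Set $S1:=0$. By (9), every pair $(Sh,h)$ is closed. If $(a,h)$ is closed, then $a-Sh$ is plaquewise holomorphic, hence constant. This proves Item (2).

Every closed pair is thus the sum of its mean and an $L^2$ limit of pairs $\nabla v$. Item (3) now follows from (9). $\square$

For $\mu$ in the open unit ball of $L^\infty(\omega)$, set
$$a_\mu:=\sum_{j\ge0}(S\mu)^j1,\qquad\tau(\mu):=\langle\mu a_\mu\rangle.$$
Then $(a_\mu,\mu a_\mu)$ is the unique closed pair with $h=\mu a$ and $\langle a\rangle=1$.

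**Lemma 4.5.**

*(1) The map $\tau$ is a holomorphic submersion onto $\mathbb D$. If $\mu_n\to\mu$ almost everywhere and $\sup\|\mu_n\|_\infty<1$, then $\tau(\mu_n)\to\tau(\mu)$.*

*(2) For smooth $\mu$, the functional $d\tau_\mu/(1-|\tau(\mu)|^2)$ is an ergodic element of $A(J_\mu)$ of norm $1$, whose total variation is equivalent to $\omega$.*

*(3) If $J_\mu$ and $J_{\mu'}$ are equivalent, then $\tau(\mu)=\tau(\mu')$.*

**Proof:** Holomorphy and the continuity statement follow from the series, since the operators of multiplication by $\mu_n$ converge strongly. Apply (10) to $(a_\mu,\mu a_\mu)$, first with the closed pair $(\overline{\mu a_\mu},\overline{a_\mu})$, and then with $(a_{\mu'},\mu'a_{\mu'})$. This gives
$$1-|\tau(\mu)|^2=\big\langle(1-|\mu|^2)|a_\mu|^2\big\rangle,\qquad\tau(\mu')-\tau(\mu)=\big\langle(\mu'-\mu)a_\mu a_{\mu'}\big\rangle.\tag{11}$$
Thus $|\tau|<1$, and $d\tau_\mu(\dot\mu)=\langle\dot\mu\,a_\mu^2\rangle$ is a non-zero functional. Since $\tau(c)=c$ for constant $c$, Item (1) follows.

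Let $\mu$ be smooth. On almost every plaque, $a_\mu(dz+\mu\,d\bar z)=dw$ for a $W^{1,2}_{\rm loc}$ solution $w$ of the Beltrami equation, that is, for a $J_\mu$-holomorphic function. By ergodicity, $w$ is non-constant on almost every plaque. The tangent vector $\dot\mu$ corresponds to the element
$$\frac{\dot\mu}{1-|\mu|^2}\,\frac{a_\mu}{\overline{a_\mu}}\,\frac{d\bar w}{dw}$$
of $B(J_\mu)$, and $dA(w)=(1-|\mu|^2)|a_\mu|^2dA(z)$. Hence $d\tau_\mu$ is locally $dw^2\,d\nu$. It lies in $A(J_\mu)$ by Lemma 4.1, and its total variation is $(1-|\mu|^2)|a_\mu|^2\omega$. Together with (11), this proves Item (2).

By Theorem 4.3 applied to $J_\mu$, the function $w$ extends to an affine coordinate for $J_\mu$ on the universal cover of its leaf. Suppose that $J_{\mu'}=f^*J_\mu$, let $\tilde f$ be as in Lemma 2.1, and set
$$v:=w\circ\tilde f-w.$$
Replacing $z$ by $cz+b$ multiplies $v$ by $c$, so that $v\,\partial_z$ is a well-defined Borel vector field. Applying (2) along chains of coordinate disks shows that the values of $|dw|_g$ at points at distance at most $D$ are uniformly comparable. Both $|v|$ and $|dv|_g$ are thus at most a constant multiple of $|dw|_g$. Consequently $|v\,\partial_z|_g$ and $|\nabla v|$ are at most a constant multiple of $|a_\mu|\in L^2(\omega)$.

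The pair $(a_\mu,\mu a_\mu)+\nabla v$ is therefore closed and, by (8), has mean $(1,\tau(\mu))$. It is locally the derivative of the $J_{\mu'}$-holomorphic function $w\circ\tilde f$. By uniqueness, it equals $(a_{\mu'},\mu'a_{\mu'})$, and Item (3) follows. $\square$

By Item (2), every flat class of $J$ is a flat class of every other structure, so that $\mathcal E(X)$ does not depend on $J$. For the class $e$ of $\omega$, we define $\Phi_e(J_\mu):=\tau(\mu)$. This descends to $\mathcal T(X)$ by Item (3), and is $1$-Lipschitz by the Schwarz-Pick lemma. For a torus leaf it is the usual modulus.

## 5 - The dimension of Teichmüller space.

**5.1 - The Teichmüller distance.** Throughout this subsection, all hyperbolic leaves are assumed to have finite area. By (T1) and Lemmas 4.2, 4.4 and 4.5, for every $J\in\mathcal C(X)$ and every $\mu\in B(J)$,
$$\|\mu\|_T=\sup_{i\in I}\|d\Phi_i(\mu)\|,\tag{12}$$
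where the derivatives are taken at $J$ and measured in the Teichmüller norms. We integrate this identity to obtain (1).

**Lemma 5.1.** *If $(J_t)_{t\in[0,a]}$ is a smooth path whose velocities $\dot J_t\in B(J_t)$ satisfy $\|\dot J_t\|_T<c$, then $d_T(J_0,J_a)\le ca$.*

**Proof:** We use Moser's trick. For each $t$, there is a smooth vector field $v$ with $\|\dot J_t+\bar\partial_{J_t}v\|_\infty<c$. This condition is open in $t$ and convex in $v$. A partition of unity on $[0,a]$ therefore gives a smooth family $v_t$ satisfying it for all $t$. If $f_t$ is its flow, then the path $f_t^*J_t$ has $\rho$-speed less than $c$. $\square$

**Lemma 5.2.** *There are universal constants $C,t_0>0$ such that, if $v$ is smooth and $\sigma:=\bar\partial v$ satisfies $\|\sigma\|_\infty\le2$, then $d_T(J,J_{t\sigma})\le Ct^2$ for $0\le t\le t_0$.*

**Proof:** Each curve $\gamma_i(\lambda):=\Phi_i(J_{\lambda\sigma})$ is holomorphic for $|\lambda|<1/2$, and $\gamma_i'(0)=0$ by (12). Centre $\mathcal T_i$ at $\gamma_i(0)$, using the Bers embedding for a leaf and a Möbius map for a flat class. By (T2) and Cauchy's estimates, the Teichmüller norm of $\gamma_i'(t)$ is $O(t)$ for small $t$, with universal constants. The result follows from (12) and Lemma 5.1. $\square$

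**Lemma 5.3.** *Let $\mu\in B(J)$ be smooth, with $k:=\|\mu\|_\infty\in\,]0,1[$. For $i\in I$, set $b:=\|d\Phi_i(\mu)\|$. Then*
$$e^{-2d_i(\Phi_i(J),\Phi_i(J_\mu))}\le\frac{1-2b+k^2}{1-k^2}.$$

**Proof:** We may suppose that $b>0$. For a leaf, apply (T4) to a differential $\phi$ of norm $1$ with $\int\mu\phi=b$. For a flat class, set $\gamma(\lambda):=\Phi_i(J_{\lambda\mu/k})$, normalised by a Möbius map so that $\gamma(0)=0$. Then $|\gamma'(0)|=b/k$. The Schwarz-Pick lemma applied to $\gamma(\lambda)/\lambda$ gives $|\gamma(k)|\ge(b-k^2)/(1-b)$, which is the desired inequality. $\square$

**Proof of Item (2) of Theorem 1.4:** Since each $\Phi_i$ is $1$-Lipschitz, it suffices to bound $d:=d_T(J,J')$ from above, and we may suppose that $d>0$. Set $k:=\tanh d$. Choose structures $J_{\mu_n}$ equivalent to $J'$ with $k_n:=\|\mu_n\|_\infty\to k$. We claim that $\|\mu_n\|_T\to k$.

If not then, along a subsequence, there are $\sigma_n=\bar\partial v_n$ with $\|\mu_n-\sigma_n\|_\infty\le k-2c$, for a fixed $c>0$. In particular, $\|\sigma_n\|_\infty\le2$. At points where $|\mu_n|\ge k-c$, we have $\mathrm{Re}(\sigma_n\bar\mu_n/|\mu_n|)\ge c$. The distance in $\mathbb D$ from $t\sigma_n$ to $\mu_n$ at such points is thus at most $\operatorname{artanh}(k_n)-ct+O(t^2)$. At all other points it is at most $\operatorname{artanh}(k-c)+O(t)$. Both estimates are uniform in $n$. By Lemma 5.2, for small $t>0$,
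$$d\le d_T(J,J_{t\sigma_n})+\rho(J_{t\sigma_n},J_{\mu_n})\le\operatorname{artanh}(k_n)-ct+O(t^2).$$
Letting $n$ tend to infinity gives $ct\le O(t^2)$, which is absurd. This proves the claim.

By (12), there are now $i_n\in I$ with $\|d\Phi_{i_n}(\mu_n)\|\to k$. For these indices, the right hand side in Lemma 5.3 tends to $(1-k)/(1+k)=e^{-2d}$. Since $\Phi_{i_n}(J_{\mu_n})=\Phi_{i_n}(J')$, formula (1) follows. $\square$

**5.2 - Finite and infinite dimensionality.** We return to an arbitrary lamination $X$. For finite $F\subseteq I$, write $\Phi_F:=(\Phi_i)_{i\in F}$ and $\mathcal T_F:=\prod_{i\in F}\mathcal T_i$.

**Proof of Item (1) of Theorem 1.4:** Associate to each $i\in F$ a finite measure $\omega_i$, namely the Poincaré area for a leaf, and a representative for a flat class. These are mutually singular. The ball of measurable Beltrami differentials for $\sum\omega_i$ is thus the product of the balls for the $\omega_i$. By (T1), (T3) and Lemma 4.5, $\Phi_F$ extends to a holomorphic submersion from this ball onto $\mathcal T_F$. On smaller balls, this extension is continuous for almost everywhere convergence.

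Let $y\in\mathcal T_F$ and $p:=\dim_{\mathbb C}\mathcal T_F$. Choose measurable $\mu_0,\dots,\mu_p$, with $\sum\|\mu_j\|_\infty<1$, such that
$$G(z):=\Phi_F(\mu_0+z_1\mu_1+\dots+z_p\mu_p)$$
sends $0$ to $y$ and is a local biholomorphism there. By Lusin's theorem and smoothing, each $\mu_j$ is the almost everywhere limit of smooth differentials of no greater norm. The corresponding maps $G_n$ converge to $G$ pointwise over $\mathbb D^p$. Since $\mathcal T_F$ is a bounded domain, they converge locally uniformly. Hence $G_n$ takes the value $y$ for large $n$. $\square$

**Lemma 5.4.** *If $N(X)=\infty$ then, for all $J$ and $m$, there is a smooth family $(J_t)_{t\in[0,1]^m}$, with $J_0=J$, such that $d_T(J_t,J_{t'})>0$ whenever $t\ne t'$.*

**Proof:** If some hyperbolic leaf $\Sigma$ has infinite area, set $\Phi:=\Phi_\Sigma$. Otherwise set $\Phi:=\Phi_F$, where $\dim_{\mathbb C}\mathcal T_F\ge m$. Distinct leaves and flat classes carry mutually singular measures. In either case, (T1), (T3) and Lemma 4.5 therefore give linearly independent $q_1,\dots,q_m\in A(J)$ which vanish on the kernel of $d\Phi$ at $J$. Smooth differentials are dense in $B(J)$, so there are smooth $\mu_j$ with $q_i(\mu_j)=\delta_{ij}$. The map $t\mapsto\Phi(J_{\sum t_j\mu_j})$ is an immersion at $0$, and is thus injective near $0$. Since $\Phi$ is $1$-Lipschitz for $d_T$, the result follows upon rescaling $t$. $\square$

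**Proof of Item (3) of Theorem 1.4:** If $N(X)=\infty$, then Lemma 5.4 embeds cubes of every dimension in $\mathcal T_{\rm sep}(X)$. If $N(X)<\infty$, then all hyperbolic leaves have finite area, and all but finitely many $\mathcal T_i$ are points. By Items (1) and (2), $(\Phi_i)_{i\in I}$ is an isometry of $\mathcal T_{\rm sep}(X)$ onto their product. $\square$

**Proof of Theorem 1.2:** The wild case is Theorem 3.3. Suppose that $X$ is tame and non-trivial. By Lemma 3.4, $X_e$ is compact, so $X_p\cup X_h$ is not a finite union of closed surfaces. If it contains a non-compact leaf, then this leaf lies in the compact hyperbolic lamination $X_h$. By Candel's theorem, its Poincaré metric is comparable to $g$, and so has infinite area. Otherwise, there are infinitely many closed leaves of positive genus. In both cases $N(X)=\infty$, and Lemma 5.4 applies. Finally, if $X$ is trivial, then its spherical part contributes a single point by Theorem 3.5, and the rest is a finite union of closed surfaces. $\square$

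**5.3 - Examples.** In each of the following, all leaves are parabolic, so that $N(X)=\#\mathcal E(X)$.

*Actions of the plane.* Suppose that the leaves are the orbits of a smooth, locally free action of $\mathbb C$, and let $J$ be the induced structure. By Theorem 4.3, $A(J)$ is the space of invariant complex measures, multiplied by $dz^2$. Flat classes thus correspond to ergodic invariant probability measures. If there are exactly $k$ of these, then $\mathcal T_{\rm sep}(X)=\mathbb D^k$. In particular, $\mathcal T_{\rm sep}(X)=\mathbb D$ for every minimal linear foliation of a torus by surfaces.

*The Reeb foliation of $S^3$.* The planar leaves are the fibres of a map onto two circles, so that every ergodic differential is carried by a single leaf. The plane has no non-zero integrable holomorphic quadratic differential. The torus is therefore the only flat class, and $\mathcal T_{\rm sep}(X)=\mathbb D$. By Theorem 3.3, every fibre of $\mathcal T(X)\to\mathbb D$ is infinite dimensional, in contrast with the transversally smooth setting of [19].

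*Horospherical foliations.* Let $X$ be the unit tangent bundle of a closed, connected, oriented hyperbolic $3$-manifold, foliated by horospheres. The frame bundle is a circle bundle over $X$, on which the horospherical action of $\mathbb C$ is uniquely ergodic (see [24]). By Theorem 4.3, the horizontal directions of a non-zero $q\in A(J)$ would lift $|q|$ to an invariant measure supported on two points of almost every fibre. Such a measure is not a multiple of Haar measure, so $\mathcal E(X)$ is empty. Any two structures are therefore related by $(1+\epsilon)$-quasiconformal elements of $\mathrm{Diff}_0(X)$, for every $\epsilon>0$, although $\mathcal T(X)$ is infinite dimensional.

## 6 - Bibliography.

[1] Ahlfors L., Bers L., Riemann's mapping theorem for variable metrics, *Ann. of Math.*, **72**, (1960), 385–404

[2] Alvarez S., Lessa P., The Teichmüller space of the Hirsch foliation, *Ann. Inst. Fourier*, **68**, (2018), 1–51

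[3] Alvarez S., Smith G., Earthquakes and graftings of hyperbolic surface laminations, arXiv:1907.12126

[4] Anosov D. V., Katok A. B., New examples in smooth ergodic theory. Ergodic diffeomorphisms, *Trans. Moscow Math. Soc.*, **23**, (1970), 1–35

[5] Arveson W., Notes on extensions of $C^*$-algebras, *Duke Math. J.*, **44**, (1977), 329–355

[6] Astala K., Rohde S., Saksman E., Tao T., Homogenization of iterated singular integrals with applications to random quasiconformal maps, arXiv:2006.11602

[7] Brody R., Compact manifolds and hyperbolicity, *Trans. Amer. Math. Soc.*, **235**, (1978), 213–219

[8] Candel A., Uniformization of surface laminations, *Ann. Sci. ENS*, **26**, (1993), 489–516

[9] Candel A., Conlon L., *Foliations I*, Graduate Studies in Mathematics, **23**, AMS, (2000)

[10] Deroin B., Nonrigidity of hyperbolic surfaces laminations, *Proc. Amer. Math. Soc.*, **135**, (2007), 873–881

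[11] Gardiner F. P., Lakic N., *Quasiconformal Teichmüller Theory*, Mathematical Surveys and Monographs, **76**, AMS, (2000)

[12] Ghys É., Sur l'uniformisation des laminations paraboliques, in *Integrable systems and foliations*, Progr. Math., **145**, Birkhäuser, (1997), 73–91

[13] Ghys É., Laminations par surfaces de Riemann, in *Dynamique et géométrie complexes*, Panor. Synthèses, **8**, SMF, (1999), 49–95

[14] Glutsyuk A. A., Simultaneous metric uniformization of foliations by Riemann surfaces, *Comment. Math. Helv.*, **79**, (2004), 704–752

[15] Ivrii O., Marković V., Homogenization of random quasiconformal mappings and random Delauney triangulations, arXiv:1905.07932

[16] Kechris A. S., *Classical Descriptive Set Theory*, Graduate Texts in Mathematics, **156**, Springer, (1995)

[17] Kozlov S. M., Averaging of random operators, *Mat. Sb.*, **109**, (1979), 188–202

[18] McMullen C., Sullivan D., Quasiconformal homeomorphisms and dynamics III, *Adv. Math.*, **135**, (1998), 351–395

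[19] Meersseman L., Verjovsky A., On the moduli space of certain smooth codimension one foliations of the 5-sphere by complex surfaces, arXiv:math/0411381

[20] Papanicolaou G., Varadhan S. R. S., Boundary value problems with rapidly oscillating random coefficients, in *Random fields (Esztergom, 1979)*, North-Holland, (1981), 835–873

[21] Šarić D., The Teichmüller theory of the solenoid, in *Handbook of Teichmüller theory, Vol. II*, EMS, (2009), 811–857

[22] Sullivan D., Bounds, quadratic differentials, and renormalization conjectures, in *AMS centennial publications, Vol. II*, AMS, (1992), 417–466

[23] Sullivan D., Linking the universalities of Milnor-Thurston, Feigenbaum and Ahlfors-Bers, in *Topological methods in modern mathematics*, Publish or Perish, (1993), 543–564

[24] Veech W. A., Unique ergodicity of horospherical flows, *Amer. J. Math.*, **99**, (1977), 827–859
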